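\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Rf}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\Ym}{\mathsf Y}
\newcommand{\hx}{\widehat x}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\test}{C_c^\infty(\R^d\setminus\{0\})}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{\bfseries Sharp Hardy inequalities of arbitrary order\\
for full derivatives and Gagliardo seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

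\begin{abstract}
We study the best constant in the power-weighted $L^p$ Hardy inequality
for the full tensor of $k$th derivatives on $\R^d$. For $1\le p\le2$
we determine it for every order, every dimension $d\ge2$, and every
locally integrable Hardy weight: it is the explicit constant generated
by a radial power. The main step shows that each power of the Laplacian
in the hyperplane orthogonal to $x$ has a positive inverse. This follows
from a determinantal representation of its symbol. For $p>2$ the same
constant is sharp when the weight exponent is large. We also extend
the sharp inequality of Frank and Seiringer to $W^{\sigma,p}(\R^d)$
for every $\sigma>1$ and every $1<p<\infty$, in all sufficiently high
dimensions. Finally, if $k\ge2$ and $d>2k$, each fixed radial power
ceases to be optimal for large $p$.
\end{abstract}

\section{Introduction}

The best constant in the $L^p$ Hardy inequality is known for the
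gradient and for Gagliardo seminorms of order less than one. In both
cases it is found by evaluating the energy on a radial power. We ask
whether this rule remains correct for the standard seminorms of
$W^{\sigma,p}(\R^d)$ when $\sigma>1$.

The energy $\int|\nabla^ku|^p$ has two exponents: the derivatives are
summed in $\ell^2$ and the result is integrated in $L^p$. For
Triebel--Lizorkin energies of order less than one, Kijaczko~\cite{K1}
proved that the power is optimal when the outer exponent does not
exceed the inner one. Cao, Jin, Tang and Zhu~\cite{CJTZ} showed that
in the opposite case the answer depends on the weights. We find the
same division at every integer order $k\ge2$, and a quantitative form
of the result leads to all fractional orders.

\subsection{The problem and the radial candidate}

Let $d\ge2$, $k\in\mathbb N$, $1\le p<\infty$, and $a>0$. Test
functions are real valued, $\hx=x/|x|$, and
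\[
 |\nabla^ku|^2=\sum_{i_1,\dots,i_k=1}^d
 (\partial_{i_1}\cdots\partial_{i_k}u)^2 .
\]
Define
\begin{equation}\label{eq:H}
 H_{d,k,p}(a)=\inf_{0\ne u\in\test}
 \frac{\int_{\R^d}|\nabla^ku|^p\,|x|^{(a+k)p-d}\dd x}
      {\int_{\R^d}|u|^p\,|x|^{ap-d}\dd x}.
\end{equation}
The condition $a>0$ says that the weight in the denominator is locally
integrable. The numerator is unweighted when $a=d/p-k$.

Put $h_a(x)=|x|^{-a}$, and let $K=K_{d,k}(a)$ be the value of
$|\nabla^kh_a|$ on the unit sphere. The candidate for \eqref{eq:H} is
$K^p$. With $(a)_k=a(a+1)\cdots(a+k-1)$, one has
\begin{equation}\label{eq:K}
 K_{d,k}(a)^2=(a)_k^2\sum_{0\le j\le k/2}
 \frac{k!}{2^j\,j!\,(k-2j)!}
 \prod_{i=0}^{j-1}\frac{d-1+2i}{(a+2i+1)^2}.
\end{equation}

\subsection{Sharpness at integer and fractional orders}

\begin{theorem}[All orders and dimensions for $p\le2$]\label{thm:main}
Let $1\le p\le2$. For every $d\ge2$, $k\in\mathbb N$, and $a>0$,
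\[
 H_{d,k,p}(a)=K_{d,k}(a)^p .
\]
In particular, if $kp<d$, then
\begin{equation}\label{eq:unweighted}
 \int_{\R^d}|\nabla^ku|^p\dd x\ge
 K_{d,k}\Bigl(\frac dp-k\Bigr)^p
 \int_{\R^d}\frac{|u|^p}{|x|^{kp}}\dd x
\end{equation}
for all $u\in\test$, and the constant is optimal.
\end{theorem}

For example, the constant in \eqref{eq:unweighted} for the Hessian is
$(d/p-2)^p\bigl((d/p-1)^2+d-1\bigr)^{p/2}$.

\begin{theorem}[Sharpness for $p>2$]\label{thm:large}
For $k\in\mathbb N$ and $2<p<\infty$ there is $C_0=C_0(k,p)$ such that
$H_{d,k,p}(a)=K_{d,k}(a)^p$ whenever $a\ge C_0\sqrt d$.
In particular, \eqref{eq:unweighted} holds with the optimal constant
for all $d\ge d_0(k,p)$.
\end{theorem}

\begin{theorem}[Fractional orders above one]\label{thm:frac}
Let $k\in\mathbb N$, $0<s<1$, and $1<p<\infty$. There is
$d_0=d_0(k,s,p)$ such that, for $d\ge d_0$ and $u\in\test$,
\begin{equation}\label{eq:frac}
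 \int_{\R^d}\int_{\R^d}
 \frac{|\nabla^ku(x)-\nabla^ku(y)|^p}{|x-y|^{d+sp}}\dd y\dd x
 \ge C_{d,k,s,p}\int_{\R^d}\frac{|u|^p}{|x|^{(k+s)p}}\dd x,
\end{equation}
where, with $a=d/p-k-s$,
\[
 C_{d,k,s,p}=2\int_{|y|>1}
 \frac{|\nabla^kh_a(e_1)-\nabla^kh_a(y)|^p}{|e_1-y|^{d+sp}}\dd y .
\]
The constant is optimal.
\end{theorem}

All three results extend to $C_c^\infty(\R^d)$. Indeed, if $\chi$ is
a cutoff equal to one near the origin, then by scaling the energy of
$\chi(x/\epsilon)u(x)$ is $O(\epsilon^{ap})$.

\subsection{Loss of sharpness for large exponents}

Theorem~\ref{thm:main} cannot hold for all $p$.

\begin{theorem}[Loss of sharpness]\label{thm:loss}
Let $k\ge2$, $d>2k$, and $a>0$. There is $p_0=p_0(d,k,a)$ such that
$H_{d,k,p}(a)<K_{d,k}(a)^p$ for every $p\ge p_0$.
\end{theorem}

The thresholds in Theorems~\ref{thm:large}--\ref{thm:loss} are not
explicit. For each fixed order and exponent,
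Theorems~\ref{thm:large} and~\ref{thm:frac} leave the unweighted
problem open in finitely many dimensions. Theorem~\ref{thm:loss}
concerns weighted energies and does not decide those cases.

\subsection{Proof strategy}

Let $\Delta_\perp$ be the Laplacian in the hyperplane through $x$
orthogonal to $x$. The expressions $\partial_r^{k-2j}\Delta_\perp^ju$
are orthogonal components of $\nabla^ku$, and for a radial function
there are no others. When $p\le2$, Minkowski's inequality allows us
to estimate them separately. The difficulty is that $\Delta_\perp^j$
is not the $j$th iterate of an operator on $\R^d$, because the
hyperplane is frozen at $x$. We show that its symbol is the
determinant of a linear pencil of symmetric matrices. A Gaussian
integral then writes its inverse, up to sign, as a positive mixture
of dilations and heat operators on the sphere.

For $p>2$ Minkowski's inequality points the wrong way. When
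$a\gg\sqrt d$, however, $\nabla^kh_a$ is close to a purely radial
tensor. The Hardy inequalities along rays produce a positive reference
energy that absorbs the remaining terms. It also absorbs the errors in
a two-point estimate for tensor fields, which gives
Theorem~\ref{thm:frac}. For Theorem~\ref{thm:loss}, we observe that
the component of $\nabla^ku$ along $\nabla^kh_a$ is a hyperbolic
operator, and we perturb the power by a focusing wave.

\subsection{Historical context: higher-order constants}

For $p=2$, Plancherel's theorem turns the left sides of
\eqref{eq:unweighted} and \eqref{eq:frac} into norms of powers of the
Laplacian. The constants are then those of Rellich,
Herbst~\cite{Herbst} and Yafaev~\cite{Yafaev}. For general $p$, sharp
inequalities are known for $\Delta^mu$ and $\nabla\Delta^mu$
\cite{DH,Mitidieri}, for Riesz potentials~\cite{Herbst}, and for
radial operators~\cite{Nguyen}. These give equivalent or smaller
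seminorms and do not determine \eqref{eq:H}.

For the full derivative, sharp constants in critical embeddings were
found by Shafrir and Spector~\cite{ShS} and by Roychowdhury and
Spector~\cite{RS}. The number \eqref{eq:K} was computed by Morii, Sato
and Sawano~\cite{MSS}. The case $k=0$ of \eqref{eq:frac} is the theorem
of Frank and Seiringer~\cite{FS}. Kijaczko~\cite{K2} proved a sharp
inequality for second differences on the half-line, in a restricted
parameter range. We know of no earlier determination of the constants
in \eqref{eq:unweighted} or \eqref{eq:frac} at orders above one when
$p\ne2$ and $d\ge2$.

Several ideas are borrowed. The interchange of inner and outer norms
is the first step of~\cite{K1}. The use of one reference energy to
absorb all errors follows~\cite{CJTZ}. Positivity of inverse
determinants through Gaussian integrals is explained by Scott and
Sokal~\cite{SS}, and Lemma~\ref{lem:roots} is in the spirit of
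Heilmann and Lieb~\cite{HL}. Focusing as an obstruction to $L^p$ bounds
for hyperbolic operators goes back to Littman~\cite{Littman}.

\subsection{Organization}

Section~\ref{sec:cyl} fixes notation and proves the upper bound.
Sections~\ref{sec:tang}--\ref{sec:loss} prove
Theorems~\ref{thm:main}--\ref{thm:loss}, in that order.
Section~\ref{sec:questions} lists open questions.

\section{Normalized derivatives and the logarithmic cylinder}
\label{sec:cyl}

\subsection{Cylindrical variables}

Write $x=e^\tau\omega$ with $\omega\in\Sph^{d-1}$, and put
$\mathrm d\nu=|x|^{-d}\dd x=\mathrm d\tau\dd\omega$. All norms
$\|\cdot\|_p$ refer to $\nu$. Tensors are written in Cartesian
components, and a dot denotes their Euclidean inner product.

A tensor field $G$ of rank $m$ is \emph{equivariant} if
$G(rOx)=OG(x)$ for all $r>0$ and $O\in O(d)$. Then $|G|$ is constant.
An equivariant vector field is a constant multiple of $\hx$. The
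generator of a plane rotation acts on tensors of rank $m$ with norm at
most $m$. Hence, if $O$ is a plane rotation through the angle $\theta$,
\begin{equation}\label{eq:equiv}
 \|O-I\|\le m\theta\ \text{ on tensors of rank }m,
 \qquad |x||\nabla G|\le m\sqrt d\,|G|.
\end{equation}

For $u=h_av$ and $m\ge0$, define
\[
 U_m=\frac{(-1)^m|x|^{a+m}}{(a)_m}\nabla^mu,\qquad
 E_m=\frac{(-1)^m|x|^{a+m}}{(a)_m}\nabla^mh_a,\qquad
 Y_m=U_m-vE_m .
\]
The fields $E_m$ are equivariant, $\hx^{\otimes m}\cdot E_m=1$, and
$Y_0=0$. Differentiation gives
\begin{equation}\label{eq:recU}
 |x|\nabla U_m=(a+m)(\hx\otimes U_m-U_{m+1}),
\end{equation}
and the same identity holds for $E_m$. Consequently
\begin{equation}\label{eq:recY}
 Y_{m+1}=\hx\otimes Y_m
 -\frac{|x|\nabla v\otimes E_m+|x|\nabla Y_m}{a+m},
 \qquad Y_1=-\frac{|x|\nabla v}{a}.
\end{equation}
At the top order we set
\[
 U=U[v]=\frac{U_k}{|E_k|},\qquad N=\frac{E_k}{|E_k|},\qquad Y=U-vN.
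\]
Since $K=(a)_k|E_k|$, the quotient in \eqref{eq:H} equals
\begin{equation}\label{eq:quot}
 K^p\,\|U\|_p^p\big/\|v\|_p^p .
\end{equation}

\subsection{Logarithmic cutoffs}

Let $0\ne\zeta\in C_c^\infty(\R)$ and $v=\zeta(\tau/T)$. Every term of
$Y$ contains a derivative of $v$. Therefore, as $T\to\infty$,
\begin{equation}\label{eq:cutoff}
 \|v\|_p=cT^{1/p},\qquad
 \|\partial_\tau v\|_p+\|Y\|_p+\bigl\||x|\nabla Y\bigr\|_p
 =O(T^{1/p-1}).
\end{equation}
By \eqref{eq:quot}, this proves
\begin{equation}\label{eq:upper}
 H_{d,k,p}(a)\le K^p\qquad(1\le p<\infty).
\end{equation}

\section{Tangential operators and sharpness for
\texorpdfstring{$p\le2$}{p<=2}}\label{sec:tang}

Throughout this section $n=d-1$.

\subsection{The symbol of the tangential polyharmonic operator}

Define
\[
 P_ju(x)=(-\Delta_\eta)^j\,u(x+\eta)\big|_{\eta=0},
 \qquad \eta\in x^\perp .
\]
Put $w_{2j}=(n+2j)(z+2j)$ and $w_{2j-1}=2j(z+2j-1)$ for $j\ge0$.
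Define polynomials $Q_j(\mu,z)$ by $Q_0=1$, $Q_1=\mu+nz$, and
\begin{equation}\label{eq:Q}
 Q_{j+1}=(\mu+w_{2j}+w_{2j-1})Q_j-w_{2j-1}w_{2j-2}Q_{j-1}.
\end{equation}
By induction, $Q_j$ has total degree $j$, the coefficient of $\mu^j$
is one, and
\begin{equation}\label{eq:Q0}
 Q_j(0,z)=\prod_{i=0}^{j-1}(n+2i)(z+2i).
\end{equation}

\begin{lemma}[The symbol]\label{lem:symbol}
With $\Delta_\Sph$ the Laplacian on $\Sph^{d-1}$,
\[
 P_j(h_av)=|x|^{-a-2j}\,Q_j(-\Delta_\Sph,a-\partial_\tau)v .
\]
\end{lemma}

\begin{proof}
By Fourier expansion in $\tau$ and in spherical harmonics, it suffices
to treat $u=|x|^{-z}\Phi(\hx)$, where $z\in\mathbb C$ and
$-\Delta_\Sph\Phi=\mu\Phi$. By rotation and dilation we may take
$x=e_1$. Put $F(\eta)=u(e_1+\eta)$ and $q_j=(-\Delta)^jF(0)$. Since
$u(x_1,\eta)=x_1^{-z}F(\eta/x_1)$, the function
$F_1(\eta)=(\Delta u)(e_1+\eta)$ satisfies
\[
 F_1=(z+\eta\cdot\nabla)(z+1+\eta\cdot\nabla)F+\Delta F,
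 \qquad (1+|\eta|^2)F_1=\bigl(z(z+1-n)-\mu\bigr)F .
\]
Apply $(-\Delta)^j$ at zero, and write $f_j=(-\Delta)^jF_1(0)$. Only
the radial parts of the Taylor polynomials contribute, and
$\Delta|\eta|^{2j}=2j(n+2j-2)|\eta|^{2j-2}$. Thus
\[
 f_j=(z+2j)(z+2j+1)q_j-q_{j+1},\qquad
 f_j-2j(n+2j-2)f_{j-1}=\bigl(z(z+1-n)-\mu\bigr)q_j .
\]
Eliminating $f_j$ and $f_{j-1}$ gives $q_1=(\mu+nz)q_0$ and the
recurrence \eqref{eq:Q} for $q_j$. Hence $q_j=Q_j(\mu,z)u(e_1)$.
\end{proof}

\subsection{Real zeros and a positive inverse}

The product $w_{2j-1}w_{2j-2}$ is negative for some real $z$, so the
next lemma does not follow from the usual theory of three-term
recurrences.

\begin{lemma}[Real zeros]\label{lem:roots}
For every $z\in\R$, all zeros of $\mu\mapsto Q_j(\mu,z)$ are real.
\end{lemma}

\begin{proof}
Let $\im\mu>0$. Define $I_{-2}=I_{-1}=1$ and
$I_i=I_{i-1}+\mu^{-1}w_iI_{i-2}$ for $i\ge0$. Eliminating the odd terms
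shows that $\mu^jI_{2j-2}$ satisfies \eqref{eq:Q}, with the same
initial values. Hence $Q_j=\mu^jI_{2j-2}$. It suffices to show that
none of the successive ratios
\[
 \varrho_{-1}=1,\qquad
 \varrho_i=\frac{I_i}{I_{i-1}}=1+\frac{w_i}{\mu\varrho_{i-1}}
\]
vanishes. We use the identities
\[
 \im\varrho_i=w_i\im\frac1{\mu\varrho_{i-1}},\qquad
 \im(\mu\varrho_i)=\im\mu+w_i\im\frac1{\varrho_{i-1}} .
\]
For $i\ge0$, the number $w_i$ has the sign of $z+i$, so any negative
$w_i$ come first. While $w_i<0$, the two properties
$\im\varrho\ge0$ and $\im(\mu\varrho)>0$ pass from $\varrho_{i-1}$ to
$\varrho_i$. They hold for $\varrho_{-1}$.

Now let $w_i\ge0$. If $\im(\mu\varrho_{i-1})>0$, then $\varrho_i=1$ or
$\im\varrho_i<0$. If $\varrho_{i-1}\ne0$ and $\im\varrho_{i-1}\le0$,
then $\im(\mu\varrho_i)>0$. These two implications apply alternately,
and each gives $\varrho_i\ne0$. Thus $Q_j(\cdot,z)$ has no zero in the
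upper half-plane, and its coefficients are real.
\end{proof}

We use the following theorem of Helton and Vinnikov~\cite{HV}, in the
form conjectured by Lax and derived in~\cite{LPR}.

\smallskip
\emph{Let $f(\mu,z,t)$ be a real homogeneous polynomial of degree $j$
with $f(1,0,0)=1$. If $f(\cdot,z,t)$ has only real zeros for all real
$z,t$, then $f=\det(\mu I+zA+tB)$ for some real symmetric $j\times j$
matrices $A,B$.}

\begin{proposition}[The tangential inequality]\label{prop:tang}
For $j\ge0$, $a>0$, $1\le p<\infty$, and $v\in\test$,
\[
 \|Q_j(-\Delta_\Sph,a-\partial_\tau)v\|_p\ge Q_j(0,a)\|v\|_p .
\]
\end{proposition}

\begin{proof}
Let $j\ge1$. The polynomial $t^jQ_j(\mu/t,z/t)$ is monic in $\mu$. It
has only real zeros in $\mu$ for $t\ne0$ by Lemma~\ref{lem:roots}, and
for $t=0$ by continuity. Hence
\[
 Q_j(\mu,z)=\det(\mu I+zA+B)
\]
with $A,B$ real symmetric. When $z=a$, the numbers $w_0,w_1,\dots$ are
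positive. The recursion for $I_i$ and \eqref{eq:Q0} then give
$Q_j(\mu,a)>0$ for all $\mu\ge0$. Therefore $M=aA+B$ is positive
definite. For $\mu\ge0$ and $\xi\in\R$, the complex Gaussian integral
gives
\[
 \frac1{Q_j(\mu,a-i\xi)}=\frac1{\pi^j}\int_{\mathbb C^j}
 e^{-\mu|\zeta|^2}\,e^{i\xi\langle A\zeta,\zeta\rangle}\,
 e^{-\langle M\zeta,\zeta\rangle}\dd\zeta .
\]
Put $f=Q_j(-\Delta_\Sph,a-\partial_\tau)v$. Comparing multipliers in
$L^2(\nu)$, we obtain
\[
 v(\tau,\cdot)=\frac1{\pi^j}\int_{\mathbb C^j}
 e^{|\zeta|^2\Delta_\Sph}
 f\bigl(\tau+\langle A\zeta,\zeta\rangle,\cdot\bigr)\,
 e^{-\langle M\zeta,\zeta\rangle}\dd\zeta .
\]
Translations in $\tau$ and heat operators on the sphere are
contractions of $L^p(\nu)$. The Gaussian measure here has total mass
$1/\det M=1/Q_j(0,a)$, which proves the claim.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}}
{Proof of the first theorem}}

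Fix $x$, and write $\zeta=\zeta_1\hx+\zeta'$ with $\zeta'\perp x$. For
$0\le j\le k/2$, let $S_j$ be the symmetric tensor with
$S_j\cdot\zeta^{\otimes k}=\zeta_1^{k-2j}|\zeta'|^{2j}$. These tensors
are mutually orthogonal, and
\[
 |S_j|^2=\frac{(k-2j)!}{k!}\,\Delta^j|\zeta'|^{2j}
 =\frac{(k-2j)!\,2^jj!}{k!}\prod_{i=0}^{j-1}(n+2i).
\]
The space $x^\perp$ is constant along each ray, so
$S_j\cdot\nabla^ku=(-1)^j\partial_r^{k-2j}P_ju$. Also
$-\partial_r(r^{-c}f)=r^{-c-1}(c-\partial_\tau)f$. By
Lemma~\ref{lem:symbol},
\begin{equation}\label{eq:L}
 |x|^{a+k}S_j\cdot\nabla^ku=(-1)^{k+j}L_jv,\qquad
 L_j=(a+2j-\partial_\tau)_{k-2j}\,Q_j(-\Delta_\Sph,a-\partial_\tau).
\end{equation}
Bessel's inequality gives
\begin{equation}\label{eq:bessel}
 K^2|U|^2\ge\sum_j|S_j|^{-2}|L_jv|^2 .
\end{equation}
The $S_j$ span the symmetric tensors invariant under the stabilizer of
$x$ in $O(d)$. Hence equality holds in \eqref{eq:bessel} for $v=1$.
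This gives $K^2=\sum_j|S_j|^{-2}(L_j1)^2$, which by \eqref{eq:Q0} is
formula \eqref{eq:K}.

For $c>0$, the inverse of $c-\partial_\tau$ is
$f\mapsto\int_0^\infty e^{-ct}f(\cdot+t)\dd t$, whose norm is at most
$1/c$. Together with Proposition~\ref{prop:tang}, this shows that
$\|L_jv\|_p\ge(L_j1)\|v\|_p$. Since $p/2\le1$, the reverse Minkowski
inequality applied to \eqref{eq:bessel} yields
\[
 K^2\|U\|_p^2\ge\sum_j|S_j|^{-2}\|L_jv\|_p^2\ge K^2\|v\|_p^2 .
\]
The theorem follows from \eqref{eq:quot} and \eqref{eq:upper}. \qed

\section{A reference energy for all derivatives}\label{sec:ref}

In this section $1<p<\infty$, $a\ge\sqrt d$, and $v\in\test$. All
constants depend only on $k$ and $p$. By \eqref{eq:K},
\begin{equation}\label{eq:Em}
 1\le|E_m|^2\le1+Cd/a^2\qquad(m\le k).
\end{equation}

\subsection{Elementary estimates}

For Euclidean vectors put
\[
 \varphi(X)=|X|^{p-2}X,\qquad V(X)=|X|^{p/2-1}X,\qquad
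 \B(X,Z)=(|X|+|Z|)^{p-2}|Z|^2,
\]
with value zero at the origin. Since $\B$ depends only on lengths, its
two arguments may lie in different spaces. We use the standard
estimates (see~\cite{DE})
\begin{gather}
 |X+Z|^p-|X|^p-p\varphi(X)\cdot Z\asymp\B(X,Z)
 \asymp|V(X+Z)-V(X)|^2,\label{eq:B1}\\
 |\varphi(X+Z)-\varphi(X)|\le C(|X|+|Z|)^{p-2}|Z|,\label{eq:B2}\\
 (|X|+|Z|)^{p-2}|Z||Z'|\le\epsilon\B(X,Z)+C_\epsilon\B(X,Z').
 \label{eq:B3}
\end{gather}
Young's inequality \eqref{eq:B3} also holds with $\epsilon$ and
$C_\epsilon$ exchanged. The constants do not depend on the dimension,
because two vectors lie in a plane. Both $\B(X,Z)$ and the right side
of \eqref{eq:B2} increase with $|Z|$. With $\bar p=\max\{2,p\}$, we
also have
\begin{equation}\label{eq:B4}
 \B(X,tZ)\le t^{\bar p}\B(X,Z)\ \ (t\ge1),\qquad
 \B(X,Z)\asymp\B(X',Z)\ \text{ if }\bigl||X|-|X'|\bigr|\le2|Z|.
\end{equation}

The reference energy is
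\[
 \Rf=\int\B(v,\Ym)\dd\nu,\qquad \Ym=\max_{1\le m\le k}|Y_m|.
\]

\subsection{The remainder along rays and the linear terms}

Separate the radial component of $U_m$ by setting
\[
 z_m=\hx^{\otimes m}\cdot U_m,\qquad W_m=U_m-z_mE_m,\qquad
 X_m=(z_m,W_m).
\]
Then $z_m-v=\hx^{\otimes m}\cdot Y_m$ and $W_m=Y_m-(z_m-v)E_m$. By
\eqref{eq:Em},
\begin{equation}\label{eq:XY}
 |X_m-(v,0)|\asymp|Y_m| .
\end{equation}

\begin{lemma}[The remainder along rays]\label{lem:rays}
One has $\|X_k\|_p^p-\|v\|_p^p\ge c\Rf$.
\end{lemma}

\begin{proof}
Let $\iota$ denote contraction of the first index with $\hx$.
Equation \eqref{eq:recU} gives $\iota E_{m+1}=E_m$ and
\[
 X_m-\frac{\partial_\tau X_m}{a+m}=(z_{m+1},\iota W_{m+1}).
\]
Now $\int\varphi(X_m)\cdot\partial_\tau X_m\dd\nu=0$, and likewise for
$z_m$. Hence \eqref{eq:B1} implies
\[
 \|X_{m+1}\|_p\ge\|X_m\|_p,\qquad
 \|z_{m+1}\|_p^p-\|z_m\|_p^p\ge c\|V(z_{m+1})-V(z_m)\|_2^2 .
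\]
Applied to the orthogonal vectors $(z_m,0)$ and $(0,W_m)$, it also
gives
\[
 \|X_m\|_p^p-\|z_m\|_p^p\ge c\|V(X_m)-V(z_m,0)\|_2^2 .
\]
Since $z_0=v$, telescoping and the triangle inequality show that, for
each $m\le k$,
\[
 \|X_k\|_p^p-\|v\|_p^p\ge\|X_m\|_p^p-\|v\|_p^p
 \ge c\|V(X_m)-V(v,0)\|_2^2\ge c\int\B(v,Y_m)\dd\nu .
\]
The last step uses \eqref{eq:XY}. Summing over $m$ proves the lemma.
\end{proof}

The next integral appears to be of first order in $Y_m$. Equivariance
makes it of second order.

\begin{lemma}[Equivariant linear terms]\label{lem:linear}
If $G$ is an equivariant tensor field of rank $m\le k$, then
\[
 \Bigl|\int\varphi(v)\,G\cdot Y_m\dd\nu\Bigr|\le C|G|\,\Rf .
\]
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Assume the claim for some $m<k$, let $G$
have rank $m+1$, and insert \eqref{eq:recY}. The term
$\hx\otimes Y_m$ is covered by the induction hypothesis. The
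contraction of $G$ with $E_m$ is a constant multiple of $\hx$. Thus the
term $|x|\nabla v\otimes E_m$ contributes a multiple of
$\int\varphi(v)\partial_\tau v\dd\nu=0$. It remains to prove
\begin{equation}\label{eq:lin}
 \Bigl|\int\varphi(v)\,G\cdot|x|\nabla Y_m\dd\nu\Bigr|\le Ca|G|\,\Rf .
\end{equation}

By \eqref{eq:recY}, $|x|(|\nabla v|+|\nabla Y_m|)\le Ca\Ym$. Let
$\psi$ be the first component of $\varphi((v,Y_m))$. By \eqref{eq:B2}
and direct differentiation,
\begin{equation}\label{eq:psi}
 |\psi-\varphi(v)|\,\Ym\le C\B(v,\Ym),\qquad
 |x||\nabla\psi||Y_m|\le Ca\,\B(v,\Ym).
\end{equation}
We may therefore replace $\varphi(v)$ by $\psi$ in \eqref{eq:lin}. The
product $\psi Y_m$ is a $C^1$ function of $(v,Y_m)$ whose derivative
vanishes at the origin. Integration by parts gives
\[
 \int\psi\,G\cdot|x|\nabla Y_m\dd\nu
 =-\int G\cdot(|x|\nabla\psi\otimes Y_m)\dd\nu
  -\int\psi\,G'\cdot Y_m\dd\nu ,
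\]
where $G'=|x|^d\dv(|x|^{1-d}G)$, with the divergence in the first
index. The integrands are read as zero where $(v,Y_m)=0$. The first
integral on the right is bounded by \eqref{eq:psi}.

The field $G'$ is equivariant. The contraction of $|x|^{1-d}G$ with
$G'$ is a multiple of $|x|^{1-d}\hx$ and so has zero divergence. Thus
$|G'|^2=-G\cdot|x|\nabla G'$, and \eqref{eq:equiv} gives
$|G'|\le m\sqrt d\,|G|\le ma|G|$. In the second integral, replace
$\psi$ by $\varphi(v)$ using \eqref{eq:psi}, and apply the induction
hypothesis to $G'$. This proves \eqref{eq:lin}.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:large}}
{Proof of the second theorem}}

By \eqref{eq:quot} and \eqref{eq:upper}, the theorem follows from the
next estimate, which we need for all $1<p<\infty$.

\begin{proposition}[A quantitative remainder]\label{prop:rem}
There are $C_0,c>0$, depending only on $k$ and $p$, such that
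\[
 \|U\|_p^p\ge\|v\|_p^p+c\Rf\qquad\text{whenever }a\ge C_0\sqrt d .
\]
\end{proposition}

\begin{proof}
Write $|E_k|^2=1+\delta^2$, so that $\delta\le C/C_0$ by
\eqref{eq:Em}. Drop the index $k$ from $X_k,z_k,W_k$. The equivariant
field $G=|E_k|^{-2}E_k-\hx^{\otimes k}$ satisfies $|G|\le\delta$ and
$G\cdot E_k=0$. Since $U_k=zE_k+W$ and $\hx^{\otimes k}\cdot W=0$,
\[
 |U|^2=|X|^2+2z\,G\cdot W-\frac{\delta^2}{1+\delta^2}|W|^2,
 \qquad G\cdot W=G\cdot Y_k .
\]
For $\delta\le1/6$, we have
$\bigl||U|^2-|X|^2\bigr|\le3\delta|X||W|\le|X|^2/2$. Taylor's formula
for $t^{p/2}$ gives
\[
 |U|^p\ge|X|^p+p|X|^{p-2}z\,G\cdot Y_k-C\delta^2|X|^{p-2}|W|^2 .
\]
By \eqref{eq:B2}, \eqref{eq:B4} and \eqref{eq:XY}, it follows that
\[
 |U|^p\ge|X|^p+p\varphi(v)\,G\cdot Y_k-C\delta\,\B(v,Y_k).
\]
Integrating and using Lemmas~\ref{lem:rays} and~\ref{lem:linear}, we
obtain $\|U\|_p^p\ge\|v\|_p^p+(c-C\delta)\Rf$. It remains to take
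$C_0$ large.
\end{proof}

\section{Gagliardo seminorms of higher order}\label{sec:frac}

Here $a=d/p-k-s$ and $\gamma=a+k$. We take $d$ so large that
Proposition~\ref{prop:rem} applies and $\gamma-\bar p\ge d/(2p)$.
Constants depend only on $k,s,p$ unless stated otherwise.

\subsection{Reduction to a fixed displacement}

For $|\eta|=e^t>1$, let $\theta$ be the angle between $\eta$ and $e_1$,
and put
\[
 \vartheta=e^{-\gamma t},\qquad g=|N(e_1)-\vartheta N(\eta)|\in(0,2).
\]
Consider the pairs $(x,y)=(rOe_1,rO\eta)$, with the measure
$\mathrm d\Pi=|\Sph^{d-1}|\,r^{-1}\dd r\dd O$, where $\mathrm dO$ is
the Haar probability measure on $O(d)$. Both $x$ and $y$ have
distribution $\nu$. Subscripts $x,y$ will denote evaluation. Set
\[
 \E_\eta=\int|U_x-\vartheta U_y|^p\dd\Pi,\qquad
 \mathrm d\mathfrak m=\frac{\mathbf 1_{\{|\eta|>1\}}\dd\eta}
 {|\Sph^{d-1}|\,|\eta-e_1|^{d+sp}},\qquad
 J=\int g^p\dd\mathfrak m .
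\]
We have $\nabla^ku=(-1)^kK|x|^{-\gamma}U$ and $\gamma p=d-sp$. By
symmetry in $x$ and $y$, the left side of \eqref{eq:frac} equals
$2K^p|\Sph^{d-1}|\int\E_\eta\dd\mathfrak m$. Also
$C_{d,k,s,p}=2K^p|\Sph^{d-1}|J$, which is finite because
$g=O(|\eta-e_1|)$ near $e_1$. Thus \eqref{eq:frac} is equivalent to
\begin{equation}\label{eq:goal}
 \int\E_\eta\dd\mathfrak m\ge J\|v\|_p^p .
\end{equation}

\subsection{A two-point estimate for tensor fields}

\begin{lemma}[Two-point estimate]\label{lem:two}
There are $\theta_0,C>0$ such that
\begin{align}
 \E_\eta&\ge g^p\|U\|_p^p-C\theta g^{p-1}\Rf
 &&\text{if }\theta\le\theta_0,\label{eq:near}\\
 \E_\eta&\ge g^p\|U\|_p^p-C\vartheta\,a^{\bar p}(1+t)^{\bar p}\,\Rf
 &&\text{for every }\theta.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: a rotation of the tensor space.}
Let $\alpha\in[0,\pi]$ be the angle between $N_x$ and $N_y$. Then
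$g^2=(\cos\alpha-\vartheta)^2+\sin^2\alpha$, and $g\ge1$ if
$\alpha\ge\pi/2$. Rotating $\hx$ to $\widehat y$ moves $N$ along a
curve of length at most $k\theta$. Hence
\begin{equation}\label{eq:angles}
 \sin\alpha\le g,\qquad|\cos\alpha-\vartheta|\le g,\qquad
 \alpha\le\pi g,\qquad\alpha\le k\theta .
\end{equation}
Enlarge the tensor space by one dimension if its dimension is odd,
with $O(d)$ acting trivially on the new direction. Choose an orthogonal
map $\J$ with $\J^2=-I$ and
\[
 N_y=RN_x,\qquad R=\cos\alpha\,I+\sin\alpha\,\J .
\]
We make this choice at $O=I$ and conjugate by $O$. Put
\[
 \widetilde U=RU_x,\qquad D=\widetilde U-U_y,\qquad
 M_\kappa=\int\B(\kappa U_x,D)\dd\Pi .
\]
Then
\[
 U_x-\vartheta U_y=\bigl[(\cos\alpha-\vartheta)\widetilde U
 -\sin\alpha\,\J\widetilde U\bigr]+\vartheta D,
\]
and the bracket has length $g|U_x|$. By \eqref{eq:B1},
\begin{equation}\label{eq:expand}
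 \E_\eta-g^p\|U\|_p^p\ge
 p\vartheta g^{p-2}(\cos\alpha-\vartheta)T_1
 +c\int\B(gU_x,\vartheta D)\dd\Pi-p\vartheta g^{p-2}T_2,
\end{equation}
where
\[
 T_1=\int\varphi(\widetilde U)\cdot D\dd\Pi,\qquad
 T_2=\sin\alpha\int\J\varphi(\widetilde U)\cdot D\dd\Pi .
\]
Integrate \eqref{eq:B1} with $X=\widetilde U$ and $Z=-D$. The two
$p$th powers have the same integral, so $T_1\asymp M_1$.

\smallskip\noindent
\emph{Step 2: the term $T_2$.}
Let $U^\perp$ be the component of $U$ orthogonal to $N$, and put
$\psi=N\cdot\varphi(U)$. Then
\[
 \varphi(\widetilde U)=\psi_xN_y+|U_x|^{p-2}RU_x^\perp,\qquad
 \sin\alpha\,\J N_y\cdot D=N_y\cdot U_x^\perp+N_x\cdot U_y^\perp .
\]
Moreover $|N_x\cdot U_y^\perp|\le\sin\alpha\,|U_y^\perp|$, and
$|\psi_x-\psi_y|\le C(|U_y|+|D|)^{p-2}|D|$ by \eqref{eq:B2}. Therefore
\begin{equation}\label{eq:T2}
 \Bigl|T_2-\int(\psi_xN_y\cdot U_x^\perp+\psi_yN_x\cdot U_y^\perp)
 \dd\Pi\Bigr|\le CL\sin\alpha,
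\end{equation}
where
\[
 L=\int\Bigl(|U_x|^{p-2}|U_x^\perp|
 +(|U_y|+|D|)^{p-2}|U_y^\perp|\Bigr)|D|\dd\Pi .
\]
Let $\overline N(x)$ be the mean of $N$ over the directions at angle
$\theta$ from $x$, and let $G$ be its component orthogonal to $N(x)$.
This field is equivariant, and the integral in \eqref{eq:T2} equals
$2\int\psi\,G\cdot Y\dd\nu$. The difference $\overline N-N$ is an
average of the tensors
\[
 \tfrac12(O+O^{-1}-2I)N=\tfrac12(I-O^{-1})(O-I)N,
\]
where $O$ rotates through $\theta$ in a plane containing $x$. Hence
$|G|\le k\theta\alpha/2\le C\theta g$, by \eqref{eq:equiv} and
\eqref{eq:angles}. Also $|\psi-\varphi(v)||Y|\le C\B(v,Y)$ by
\eqref{eq:B2}. Lemma~\ref{lem:linear} now gives
\begin{equation}\label{eq:T2b}
 |T_2|\le C\theta g\,\Rf+CL\sin\alpha .
\end{equation}

We claim that, for $0<\kappa\le2$ and $\epsilon>0$,
\begin{equation}\label{eq:Lbound}
 \kappa^{p-1}L\le\epsilon M_\kappa+C_\epsilon\kappa^p\Rf .
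\end{equation}
Since $|U^\perp|\le|U|$, inequality \eqref{eq:B3} gives, at either
point,
\[
 \kappa^{p-1}|U|^{p-2}|U^\perp||D|
 \le\epsilon\B(\kappa U,D)+C_\epsilon\kappa^p\B(U,U^\perp).
\]
This bounds the first term of $L$, and also the second if $p\le2$. If
$p>2$, the same bound for the second term follows from \eqref{eq:B3}
and $\kappa(|U_y|+|D|)\le2(\kappa|U_y|+|D|)$. Finally,
$|U^\perp|\le|Y|$ and \eqref{eq:B4} give $\B(U,U^\perp)\le C\B(v,Y)$
and $\B(\kappa U_y,D)\asymp\B(\kappa U_x,D)$. This proves
\eqref{eq:Lbound}.

\smallskip\noindent
\emph{Step 3: small angles.}
By \eqref{eq:angles}, \eqref{eq:T2b}, and \eqref{eq:Lbound} with
$\kappa=g$,
\begin{equation}\label{eq:T2c}
 g^{p-2}|T_2|\le C\epsilon M_g+C_\epsilon\theta g^{p-1}\Rf .
\end{equation}
We show that the first two terms on the right of \eqref{eq:expand} sum
to at least $c\vartheta M_g$ when $\theta\le\theta_0$ and $\theta_0$
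is small. Take $\theta_0\le1/(2k)$, so that $\cos\alpha\ge7/8$.

If $\vartheta\le1/2$, then $1/2\le g\le2$ and $M_g\asymp M_1$, so the
first term suffices. If $\vartheta>1/2$, the second term is at least
$cM_g$. In this case we use
$\vartheta-\cos\alpha\le\alpha^2/2\le C\theta_0g$ and the bound
$g^{p-1}M_1\le CM_g$, which is immediate from the definition of $\B$.
They show that the first term is at least $-C\theta_0M_g$. Fixing
$\theta_0$ and then $\epsilon$ sufficiently small, we obtain
\eqref{eq:near} from \eqref{eq:expand} and \eqref{eq:T2c}.

\smallskip\noindent
\emph{Step 4: arbitrary angles.}
Use \eqref{eq:angles}, \eqref{eq:T2b}, and \eqref{eq:Lbound} with
$\kappa=\epsilon=1$. Then \eqref{eq:expand} gives
$\E_\eta\ge g^p\|U\|_p^p-C\vartheta(M_1+\Rf)$. Passing from
$\widetilde U$ to $U_y$ through $v_xN_y$ and $v_yN_y$, and using the
expression of $\B$ through $V$, we get
\[
 M_1\le C\Rf+C\int\B(v_x,v_y-v_x)\dd\Pi .
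\]
For $f\in C^1[0,1]$ one has
\begin{equation}\label{eq:path}
 \B\bigl(f(0),f(1)-f(0)\bigr)\le C\int_0^1\B(f,f').
\end{equation}
For $p\ge2$ this follows by differentiating $V(f)$. For $p<2$, put
$\ell=\int_0^1|f'|$. The Cauchy--Schwarz and Jensen inequalities give
$\ell^2\le(|f(0)|+2\ell)^{2-p}\int_0^1\B(f,f')$, which implies
\eqref{eq:path}.

Apply \eqref{eq:path} to $f(\lambda)=v(re^{\lambda t}Ob(\lambda))$,
where $b$ is a shortest arc of constant speed from $e_1$ to
$\eta/|\eta|$. Each point of this path has distribution $\nu$, and
$|f'|\le(t+\pi)a|Y_1|$. By \eqref{eq:B4},
$M_1\le Ca^{\bar p}(1+t)^{\bar p}\Rf$. This proves \eqref{eq:far}.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:frac}}
{Proof of the third theorem}}

Write $\eta=e_1+\rho\xi$ with $|\xi|=1$. On $\{|\eta|>1\}$ we have
$\mathrm d\mathfrak m=\rho^{-1-sp}\dd\rho\dd\xi$, where $\mathrm d\xi$
is the uniform probability measure.

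If $\xi_1\ge0$ and $\rho\ge d^{-1/2}$, then $|\eta|^2\ge1+1/d$, and
$g\ge1-\vartheta\ge1-2^{-1/(4p)}$. Hence
\begin{equation}\label{eq:Jlow}
 J\ge c\,d^{sp/2}.
\end{equation}
For $|\eta|>1$ we have $\theta\le\pi\min\{1,\rho/2\}$. Thus
$\int\theta^p\dd\mathfrak m\le C$, and H\"older's inequality gives
\[
 \int\theta g^{p-1}\dd\mathfrak m\le CJ^{1-1/p}.
\]

If $\theta>\theta_0$, then $\rho\ge\rho_0:=2\theta_0/\pi$. Moreover
$\vartheta(1+t)^{\bar p}\le|\eta|^{-d/(2p)}\le1$. When
$\xi_1\ge-\rho_0/4$, we have $|\eta|^2\ge1+\rho_0^2/2$. The remaining
spherical cap has measure at most $e^{-d\rho_0^2/32}$. Consequently
\[
 a^{\bar p}\int_{\theta>\theta_0}\vartheta(1+t)^{\bar p}\dd\mathfrak m
 \le Cd^{\bar p}e^{-cd}\le C .
\]
Lemma~\ref{lem:two} and Proposition~\ref{prop:rem} now give
\[
 \int\E_\eta\dd\mathfrak m
 \ge J\|v\|_p^p+\bigl(cJ-CJ^{1-1/p}-C\bigr)\Rf .
\]
By \eqref{eq:Jlow}, the last coefficient is positive for large $d$.
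This proves \eqref{eq:goal}.

For optimality, fix $d$, take $v=\zeta(\tau/T)$, and write
\[
 U_x-\vartheta U_y=v_x(N_x-\vartheta N_y)
 +\vartheta(v_x-v_y)N_y+(Y_x-\vartheta Y_y).
\]
The first term has norm $g\|v\|_p$ in $L^p(\Pi)$. By
\eqref{eq:cutoff}, the other two have norm
$O(T^{1/p-1}\min\{1,\rho\})$, uniformly in $\eta$. Since
$\min\{1,\rho\}\in L^p(\mathfrak m)$, the quotient
$\int\E_\eta\dd\mathfrak m/\|v\|_p^p$ tends to $J$. \qed

\section{Focusing waves and loss of sharpness}\label{sec:loss}

We prove Theorem~\ref{thm:loss}. The parameters $d,k,a$ are fixed, and
constants may depend on them. Put $\Lambda v=N\cdot U[v]$. This is a
real differential operator of order $k$.

\begin{lemma}[A focusing wave]\label{lem:wave}
If $k\ge2$ and $d>2k$, there is a real function $\psi$ on
$\R\times\Sph^{d-1}$, bounded together with all its derivatives, such
that $\psi(0,e_1)=1$ and $\sup|\Lambda\psi|\le1/2$.
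\end{lemma}

\begin{proof}
Write $N=\sum_jn_jS_j$. By \eqref{eq:L},
$K\Lambda=F(-\Delta_\Sph,a-\partial_\tau)$, where
\[
 F(\mu,z)=\sum_j(-1)^jn_j\,(z+2j)_{k-2j}\,Q_j(\mu,z).
\]
The expression $(-i\xi)^{-k}F(\lambda\xi^2,a-i\xi)$ is a polynomial in
$\lambda$ and $1/\xi$. For $\lambda>0$, its value at $1/\xi=0$ is
\[
 \sum_jn_j\lambda^j=N(e_1)\cdot(e_1+\sqrt\lambda\,e_2)^{\otimes k}
 =\frac{k!}{K}(1+\lambda)^{k/2}\,
 C_k^{a/2}\bigl((1+\lambda)^{-1/2}\bigr),
\]
by the generating function of the Gegenbauer polynomials. For $k\ge2$,
$C_k^{a/2}$ has a simple zero in $(0,1)$. This gives a simple zero
$\lambda_0>0$. By the implicit function theorem, for large $\xi$ there
is a complex number $\mu=\lambda_0\xi^2+O(\xi)$ with
$F(\mu,a-i\xi)=0$.

Let $\theta$ be the angle from $e_1$. Put $b=(d-2)/2$ and
$\kappa=(\mu+b^2)^{1/2}=\sqrt{\lambda_0}\,\xi+O(1)$. The function
\[
 Z(\theta)={}_2F_1\bigl(b-\kappa,b+\kappa;b+\tfrac12;
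 \sin^2\tfrac\theta2\bigr)
\]
is smooth on the sphere away from $-e_1$, equals one at $e_1$, and
solves $-\Delta_\Sph Z=\mu Z$. Thus $\Lambda(e^{i\xi\tau}Z)=0$. The
power series shows that $|Z|+|Z'|/\xi\le C$ at $\theta=1/\xi$. The
function $f=(\sin\theta)^bZ$ solves
\[
 f''+\kappa^2f=\frac{b(b-1)}{\sin^2\theta}f .
\]
The imaginary part of $\kappa$ is bounded, and
$\xi^{-1}\int_{1/\xi}^{\pi/2}\sin^{-2}\theta\dd\theta\le C$. Variation
of constants and Gronwall's inequality give
$|f|+|f'|/\xi\le C\xi^{-b}$ on $[1/\xi,\pi/2]$. By the differential
equation, $Z^{(m)}=O(\xi^{m-b})$ on $[\pi/4,\pi/2]$ for every $m$.

Let $\chi(\theta)$ be smooth, equal to one for $\theta\le\pi/4$ and to
zero for $\theta\ge\pi/2$. Put $\psi=\re(e^{i\xi\tau}\chi Z)$. The
commutator $[\Lambda,\chi]$ has order at most $k-1$ and is supported
in $\pi/4\le\theta\le\pi/2$. Hence
$\Lambda\psi=O(\xi^{k-1-b})=O(\xi^{k-d/2})$. Since $d>2k$, a large
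$\xi$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Put $v=1+\epsilon\psi$. For small $\epsilon>0$,
\[
 |U[v]|^2=1+2\epsilon\Lambda\psi+\epsilon^2|U[\psi]|^2
 \le1+\epsilon+C\epsilon^2<(1+\epsilon)^2=v(0,e_1)^2 .
\]
Take $\zeta\in C_c^\infty(\R)$ with $0\le\zeta\le1$ and $\zeta(0)=1$,
and let $v_T=\zeta(\tau/T)v$. Then
$U[v_T]=\zeta(\tau/T)U[v]+O(1/T)$ uniformly. For a fixed large $T$ we
therefore have $\|U[v_T]\|_\infty<\|v_T\|_\infty$. Both functions are
continuous, compactly supported, and independent of $p$. Hence
$\|U[v_T]\|_p<\|v_T\|_p$ for all large $p$, and \eqref{eq:quot}
completes the proof.
\end{proof}

\section{Further questions}\label{sec:questions}

The main question is whether \eqref{eq:unweighted} holds for all
$2<p<d/k$, and \eqref{eq:frac} for all $d>(k+s)p$. By
Theorem~\ref{thm:loss}, a proof of the first statement must use some
relation between $p$ and the weight. For weighted energies, the
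exponent at which sharpness is first lost is unknown, and we do not
know whether loss occurs when $d\le2k$. It is also natural to ask
whether the sharpness intervals of~\cite{CJTZ} for unequal inner and
outer exponents persist when $u$ is replaced by $\nabla^ku$ in the
difference seminorm.

\end{document}
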